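# Proving Craig and Lyndon Interpolation over Finite Structures Using Multiformulas

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuznets's method of proving interpolation assembles an interpolant from formulas attached to the labels of a labelled sequent and then eliminates the labels. We use this label elimination for one step of a game-based argument in finite model theory, where interpolation theorems usually fail. We show that unary negation fixpoint logic and the two-way modal μ-calculus, neither of which has the finite model property, have Craig and Lyndon interpolation over finite structures. The interpolants are computable. They are uniform for the two-way μ-calculus and for the bounded-width fragments of unary negation fixpoint logic. Finite versions of Beth's definability theorem and Lyndon's positivity theorem follow.

## 1. Introduction

A logic has the Craig Interpolation Property (CIP) if every entailment between two formulas passes through a formula in their shared vocabulary. The Lyndon Interpolation Property (LIP) also asks that the polarities of symbols be respected. In databases and verification the structures are finite, so the relevant entailment is $A\vDash_f B$: in every finite structure, $A$ implies $B$. For this relation, first-order logic and least fixpoint logic have neither property. Auxiliary relations can force a domain to be even or to be odd, and an interpolant would have to define parity (see [11]).

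The usual route to interpolation in the finite is the finite model property, which makes $\vDash_f$ coincide with ordinary entailment. This route covers the modal μ-calculus [10] and the unary and guarded negation fragments of first-order logic [3, 9]. It closes as soon as fixpoints meet backward modalities. The formula

$$\nu X.\bigl(\langle a\rangle X\wedge\mu Y.[a^-]Y\bigr)\tag{1}$$

holds on the natural numbers with the successor relation, but has no finite model.

Two standard logics contain (1): the two-way μ-calculus [21] and its extension to arbitrary relational structures, unary negation fixpoint logic $\mathsf{UNFP}$ [9]. Both are decidable over finite structures [6, 9], and both have the CIP over arbitrary structures [5, 18]. These interpolation theorems do not apply to an entailment that holds only in the finite. To the best of our knowledge, it has remained open whether either logic has the CIP over finite structures.

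We prove that both do, and that they have the LIP as well. One step of the proof uses Kuznets's notion [19] of a *multiformula*, a Boolean combination of formulas attached to labels. A normal form of the multiformula then allows the labels to be traded for modalities. We use this device in a game rather than a derivation. Finiteness enters through the winning condition, which forbids infinite unfoldings of least fixpoints running up a branch as well as those running down it.

In Sect. 2, we present $\mathsf{UNFP}$ in terms of labelled diagrams and reduce the LIP to a statement about them. In Sect. 3, we construct the interpolant. In Sect. 4, we prove it correct by building a finite amalgam. Sect. 5 treats the two-way μ-calculus, and Sect. 6 derives the definability theorems. Sect. 7 discusses related work, and Sect. 8 concludes.

## 2. Interpolation for Labelled Diagrams

### 2.1 Unary Negation Fixpoint Logic

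All symbols are relation symbols of positive arity, and all structures are nonempty.

**Definition 1** ($\mathsf{UNFP}$ [9]). The logic $\mathsf{UNFP}$ is generated from atoms $R(\bar x)$, $x=y$, and $X(x)$, where $X$ is a set variable, by $\wedge$, $\vee$, $\exists$, and two restricted operations:

- $\neg\varphi$, where $\varphi$ has at most one free first-order variable;
- $[\mathrm{lfp}_{X,x}\,\varphi](y)$, where $X$ is positive in $\varphi$ and no first-order variable other than $x$ is free in $\varphi$.

We study interpolation for formulas with at most one free first-order variable and no free set variables. For these, a modal notation is convenient.

**Definition 2** (Diagram). A *diagram* $F$ consists of *labels* $0,\dots,m-1$, where $m\ge1$, and a finite set of atoms $R(i_1,\dots,i_r)$ over these labels. The diagram $F|\Sigma$ has the same labels and keeps only the atoms with symbols in $\Sigma$. We write $\varnothing_m$ for the diagram with $m$ labels and no atoms.

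A *match of $F$ at* an element $a$ of a structure is a map $g$ from labels to elements that makes all atoms true and has $g(0)=a$. A diagram can itself be viewed as a structure.

Matches play the role of the good maps of [19]. They need not be injective.

**Definition 3** (Formulas). *Formulas* are given by

$$C::=\top\mid\bot\mid X\mid C\wedge C\mid C\vee C\mid\langle F\rangle(\bar C)\mid[F](\bar C)\mid\mu X.C\mid\nu X.C,$$

where $\bar C$ has one formula $C_j$ for each label $j$ of $F$.

- The *diamond* $\langle F\rangle(\bar C)$ holds at $a$ iff, for some match $g$ at $a$, every $C_j$ holds at $g(j)$.
- The *box* $[F](\bar C)$ holds at $a$ iff, for every match $g$ at $a$, some $C_j$ holds at $g(j)$.

The other clauses are standard. The sets $\mathsf{Pos}(C)$ and $\mathsf{Neg}(C)$ consist of the symbols in the diamond diagrams and in the box diagrams of $C$, respectively. The set $\mathsf{UNFP}_k$ consists of the formulas whose diagrams have at most $k$ labels.

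**Lemma 4** (cf. [9]). *These formulas and the $\mathsf{UNFP}$ formulas with at most one free first-order variable are effectively intertranslatable, without introducing new symbols or polarities.*

*Proof.* In a $\mathsf{UNFP}$ formula, treat the maximal subformulas that are set atoms, negations, or fixpoints as units. Write the formula as a disjunction of existentially quantified conjunctions, and remove equalities by identifying variables. Use the variables as labels, with the free variable (or a dummy one) as $0$. Attach each unit to its free variable, or to $0$ if it has none. Every disjunct is now a diamond. Translate the units recursively and push negations inward by duality.

For the converse, write out the semantic clauses, expressing boxes and $\nu$ by duality. ∎

**Definition 5** (Interpolation in the finite). A set $\mathcal L$ of formulas has the *finite LIP* if, whenever $A\vDash_f B$ in $\mathcal L$, there is $C\in\mathcal L$ with $A\vDash_f C\vDash_f B$ and

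$$\mathsf{Pos}(C)\subseteq\mathsf{Pos}(A)\cap\mathsf{Pos}(B),\qquad\mathsf{Neg}(C)\subseteq\mathsf{Neg}(A)\cap\mathsf{Neg}(B).$$

It has the *finite uniform LIP* if, for all $A\in\mathcal L$, $\Sigma^+\subseteq\mathsf{Pos}(A)$, and $\Sigma^-\subseteq\mathsf{Neg}(A)$, there is $C\in\mathcal L$ such that

1. $\mathsf{Pos}(C)\subseteq\Sigma^+$ and $\mathsf{Neg}(C)\subseteq\Sigma^-$;
2. $A\vDash_f C$;
3. $C\vDash_f B$ for every $B\in\mathcal L$ with $A\vDash_f B$, $\mathsf{Pos}(A)\cap\mathsf{Pos}(B)\subseteq\Sigma^+$, and $\mathsf{Neg}(A)\cap\mathsf{Neg}(B)\subseteq\Sigma^-$.

The finite uniform LIP implies the finite LIP, which implies the CIP over finite structures. If $A$ and $B$ are sentences and $C(x)$ is an interpolant, then so is the sentence $\exists x\,C(x)$.

### 2.2 Blocks and Local Formulas

Our models will be glued together from diagrams. We need formulas that can be checked one diagram at a time.

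**Definition 6** (Block structure). A *block structure* is a set of elements with a family of *blocks*. Each block is a diagram together with an injective placement of its labels on elements. The facts of the structure are the placed atoms.

The *incidence graph* joins each block to its elements. The block structure is *$k$-sparse* if this graph is finite, is connected, and has no cycle of length at most $2k$.

A *block match* is a match that sends all labels to elements of one block and all atoms to atoms of that block. In the *block semantics*, diamonds and boxes range over block matches only. A formula is *$k$-local* if its ordinary and block semantics agree on all $k$-sparse block structures.

The next lemma adapts the acyclic decomposition of conjunctive queries used in [9].

**Lemma 7.** *For $k\ge2$, every $A\in\mathsf{UNFP}_k$ is effectively equivalent to a $k$-local $A^\flat\in\mathsf{UNFP}_k$ with $\mathsf{Pos}(A^\flat)\subseteq\mathsf{Pos}(A)$ and $\mathsf{Neg}(A^\flat)\subseteq\mathsf{Neg}(A)$.*

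*Proof.* Let $\mathsf{Some}(C):=\mu Z.(C\vee\langle\varnothing_2\rangle(\top,Z))$. It says that $C$ holds somewhere, both in the ordinary semantics and, if the incidence graph is connected, in the block semantics.

A *decomposition* of a diagram $F$ consists of a map $e$ from its labels onto a set $V$ and a partition of the atoms of $e(F)$ into nonempty groups. We require that the bipartite graph joining each group to the members of $V$ occurring in it be a forest. Root each tree at a member of $V$, taking $e(0)$ as one of the roots. For set variables $\bar Y$ indexed by the labels of $F$, and for $v\in V$, put

$$D_v:=\bigwedge_{e(j)=v}Y_j\ \wedge\bigwedge_{H\text{ a child of }v}\langle H\rangle(\top,D_{v_1},\dots,D_{v_r}).$$

Here the group $H$ is read as a diagram with $v$ as label $0$ and its children $v_1,\dots,v_r$ as the other labels. Let $D$ be the conjunction of $D_{e(0)}$ and of $\mathsf{Some}(D_v)$ for the other roots $v$. Let $T_F(\bar Y)$ be the disjunction of these $D$ over the finitely many decompositions.

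In either semantics, the witnesses for $D$ assemble into an ordinary match witnessing $\langle F\rangle(\bar Y)$. In the ordinary semantics, $\langle F\rangle(\bar Y)$ implies the disjunct for the decomposition with $e$ the identity and at most one group. So $T_F(\bar Y)$ is equivalent to $\langle F\rangle(\bar Y)$.

Now let $g$ witness $\langle F\rangle(\bar Y)$ in a $k$-sparse block structure. Identify labels with the same image. Choose for each atom a block containing its image, and group the atoms by these blocks. The resulting bipartite graph embeds in the incidence graph and has at most $k$ element vertices, so it is a forest. The corresponding disjunct holds in the block semantics. Thus $T_F$ in the block semantics is the same operator as $\langle F\rangle$ in the ordinary semantics.

Obtain $A^\flat$ by replacing each $\langle F\rangle$ with $T_F$ and each $[F]$ with the dual of $T_F$. ∎

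### 2.3 Reduction of Lyndon Interpolation to Diagrams

The following theorem controls the diagrams of the interpolant, and hence its symbols. It is proved in Sects. 3–4.

**Theorem 8.** *Let $A$ be $k$-local, let $\Sigma$ be a finite set of symbols, and let $\mathcal D$ be a finite set of diagrams. One can compute a formula $\theta$ such that*

1. *each diamond diagram of $\theta$ is $F|\Sigma$ for a diamond diagram $F$ of $A$, and each box diagram of $\theta$ is in $\mathcal D$;*
2. *$A\vDash_f\theta$;*
3. *$\theta\vDash_f B$ whenever $A\vDash_f B$, $\mathsf{Pos}(A)\cap\mathsf{Pos}(B)\subseteq\Sigma$, and $G|\mathsf{Neg}(A)\in\mathcal D$ for all box diagrams $G$ of $B$.*

**Corollary 9.** *For each $k\ge2$, $\mathsf{UNFP}_k$ has the finite uniform LIP. Hence $\mathsf{UNFP}$ has the finite LIP.*

*Proof.* Apply Theorem 8 to $A^\flat$, with $\Sigma:=\Sigma^+$ and with $\mathcal D$ the set of all diagrams over $\Sigma^-$ having at most $k$ labels. For the second claim, note that any two formulas lie in a common $\mathsf{UNFP}_k$. ∎

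## 3. Componentwise Interpolants

Fix $A$, $\Sigma$, and $\mathcal D$ as in Theorem 8. We assume that each variable of $A$ is bound once. Let $S$ be the set of subformulas of $A$.

### 3.1 Certificates and Annotated Diagrams

Choose priorities $\Omega\colon S\to\{0,\dots,d\}$ in the usual way. Formulas $\mu X.C$ get odd priorities, and formulas $\nu X.C$ get positive even ones. Outer fixpoints get larger priorities than inner ones. All other subformulas get $0$.

A *graph over* a set $W$ has vertices in $W\times S$ and edges $(v,p,v')$ with a priority $p\le d$. The vertex $(a,C)$ lies *over* $a$. The graph is *even* if the largest priority on every nonempty closed walk is even. It is *closed* if, with $(v,p,v')$ and $(v',p',v'')$, it contains $(v,\max(p,p'),v'')$. Closing an even graph under this rule keeps it even.

**Definition 10** (Certificate). A vertex $v=(a,C)$ *points to* $v'$ if $(v,\Omega(C),v')$ is an edge. It is *justified* in the following cases:

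- $C=\top$;
- $C$ is $C_1\wedge C_2$ (respectively, $C_1\vee C_2$) and $v$ points to both (respectively, one) of $(a,C_1)$ and $(a,C_2)$;
- $C$ is a fixpoint formula with body $C'$, or a variable bound by the fixpoint formula $C'$, and $v$ points to $(a,C')$;
- $C=\langle F\rangle(\bar C)$ and, for some match $g$ at $a$, $v$ points to all $(g(j),C_j)$;
- $C=[F](\bar C)$ and, for every match $g$ at $a$, $v$ points to some $(g(j),C_j)$.

A *certificate* is an even graph over a structure in which every vertex is justified.

The adequacy of evaluation games and the positional determinacy of parity games [2, 12, 15] give the following standard fact. It applies equally to the block semantics, with block matches in Definition 10.

**Proposition 11.** *In a finite structure, $A$ holds at $a$ iff $(a,A)$ is a vertex of a certificate.*

We now cut certificates into components. Closed graphs serve as summaries of excursions, as in Vardi [21].

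**Definition 12** (Annotation). A *type* is a closed even graph over a single point in which all vertices other than diamonds and boxes are justified. We identify its vertices with formulas.

An *annotation* of a diagram $F$ is a closed even graph $\beta$ over the labels of $F$ such that

1. its restriction $\beta(j)$ to each label $j$ is a type, and
2. every box vertex is justified, with $F$ viewed as a structure.

We regard $F$ as part of the data of $\beta$. The annotation *fulfils* a diamond $D=\langle F\rangle(\bar C)$ if $(0,D)$ points to all $(j,C_j)$.

For a type $t$ and a diamond $D$ of $t$, let $\mathsf{Ans}(t,D)$ be the set of annotations $\beta$ that fulfil $D$ and have $\beta(0)=t$. For $G\in\mathcal D$, let $\mathsf{Ans}(t,G)$ be the set of annotations $\beta$ of $G$ with $\beta(0)=t$. There are finitely many types, and all these sets are finite.

### 3.2 The Interpolation Game

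A *letter* is a pair $(\beta,j)$, where $\beta$ belongs to one of the sets $\mathsf{Ans}$ and $j\ne0$ is one of its labels.

**Definition 13** (Thread). A *thread* in a word $(\beta_0,j_0)(\beta_1,j_1)\cdots$ is a finite or infinite sequence $C_n,p_n,C_{n+1},p_{n+1},\dots$, starting at any index, of one of two kinds.

- *Downward:* $\bigl((0,C_i),p_i,(j_i,C_{i+1})\bigr)$ is an edge of $\beta_i$ at every step $i$.
- *Upward:* $\bigl((j_i,C_{i+1}),p_i,(0,C_i)\bigr)$ is an edge of $\beta_i$ at every step $i$.

An infinite thread is *bad* if the largest priority occurring infinitely often in it is odd.

A Büchi automaton can guess a bad thread. By determinization [15], we can therefore compute a deterministic parity automaton accepting exactly the infinite words with no bad thread.

Let $Q$ be the set of pairs $q=(s,t)$ of a state and a type. Let $q_t$ be the pair of the initial state and $t$. Let $q\cdot(\beta,j)$ be the pair of the successor of $s$ under $(\beta,j)$ and the type $\beta(j)$.

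**Definition 14** (Interpolation game). The positions of the game on a structure $\mathfrak B$ are pairs $(b,q)$ with $b\in\mathfrak B$ and $q=(s,t)\in Q$. A round has three moves.

1. Adam chooses either a diamond $D=\langle F\rangle(\bar C)$ of $t$, or a *challenge* consisting of $G\in\mathcal D$ and a match $g$ of $G$ at $b$.
2. In the first case, Eve chooses $\beta\in\mathsf{Ans}(t,D)$ and a match $g$ of $F|\Sigma$ at $b$. In the second case, she chooses $\beta\in\mathsf{Ans}(t,G)$.
3. Adam chooses a label $j\ne0$, and play continues from $(g(j),q\cdot(\beta,j))$.

A player who cannot move loses. Infinite plays are decided by the parity condition of the automaton.

In particular, Eve wins an infinite play from $(b,q_t)$ iff its word of letters has no bad thread.

**Example 15.** For formula (1), Adam wins by always choosing $\langle a\rangle X$. Condition 2 of Definition 12 forces an edge from $(1,[a^-]Y)$ to $(0,Y)$ in every answer. These edges, together with the unfolding of $\mu Y$ in each type, yield a bad upward thread.

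**Lemma 16.** *If $A$ holds at $a$ in a finite structure $\mathfrak A$, then Eve wins from $(a,q_t)$ for some type $t$ containing $A$.*

*Proof.* Take a closed certificate $E$ containing $(a,A)$. Any match $g$ of a diagram $F$ pulls $E$ back to a graph over the labels. This graph has the vertex $(i,C)$ iff $E$ has $(g(i),C)$, and likewise for edges. It is closed and even. It is an annotation of $F$, because a match in $F$ composed with $g$ is a match in $\mathfrak A$.

Eve maintains that the current type is the restriction of $E$ to the current element. She answers a diamond with a match that justifies it in $E$ and the pullback along that match. She answers a challenge with the pullback along Adam's match. Thus she is never stuck.

Suppose that a play through elements $a_0,a_1,\dots$ has a bad thread, with $p$ the largest recurring priority. Since $\mathfrak A$ is finite, some pair $(a_i,C_i)$ occurs infinitely often. Choose two occurrences such that the largest priority between them is $p$. Whichever direction the thread has, this segment is a closed walk in $E$, contradicting evenness. ∎

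### 3.3 Eliminating Labels

**Definition 17** (Multiformula [19]). *Multiformulas* over a diagram are built from labelled formulas $j:C$ by finite conjunctions $\sqcap$ and disjunctions $\sqcup$, possibly empty. A match $g$ *forces* $j:C$ iff $C$ holds at $g(j)$. The two connectives are read classically.

The next lemma is the polyadic form of Kuznets's transformations for $L\Diamond$ and $R\Box$ [19, Lemma 20].

**Lemma 18** (Label elimination). *For a multiformula $\mho$ over $F$, there are formulas $\Diamond_F\mho$ and $\Box_F\mho$ that hold at $a$ iff some, respectively every, match of $F$ at $a$ forces $\mho$. They are built from the components of $\mho$ by propositional connectives and, respectively, $\langle F\rangle$ or $[F]$.*

*Proof.* Put $\mho$ in disjunctive normal form. Merging components and padding with $\top$, arrange that disjunct $i$ has exactly one component $j:C_{ij}$ for each label $j$. Then take

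$$\Diamond_F\mho:=\bigvee_i\langle F\rangle(C_{i0},\dots,C_{i,m-1}).$$

Dually, put $\mho$ in conjunctive normal form, padding with $\bot$ so that clause $i$ has one component $j:C'_{ij}$ for each label. Then take

$$\Box_F\mho:=\bigwedge_i[F](C'_{i0},\dots,C'_{i,m-1}).$$

These are correct because existential quantification distributes over disjunction and universal quantification over conjunction. ∎

Introduce a set variable $X_q$ for each $q=(s,t)\in Q$. If $K$ is a diamond of $t$ or a member of $\mathcal D$, the last two moves of a round are described by the multiformula

$$\mho(q,K):=\mathop{\sqcup}_{\beta\in\mathsf{Ans}(t,K)}\ \mathop{\sqcap}_{j\ne0}\ j:X_{q\cdot(\beta,j)}.$$

Put

$$\Phi_q:=\bigwedge_{D=\langle F\rangle(\bar C)\text{ in }t}\Diamond_{F|\Sigma}\,\mho(q,D)\ \wedge\ \bigwedge_{G\in\mathcal D}\Box_G\,\mho(q,G).\tag{2}$$

Let $Y$ be a set of positions, and interpret each $X_{q'}$ as $\{b\mid(b,q')\in Y\}$. By Lemma 18, $\Phi_q$ holds at $b$ iff Eve can ensure that the round from $(b,q)$ ends with her win or in $Y$.

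The winning region of a parity game is a nested fixpoint of this one-round operator, with one $\mu$ or $\nu$ for each priority. By the Bekić principle, each component of such a simultaneous fixpoint can be written using only the formulas $\Phi_q$, substitution, and single fixpoints [2, 12]. We thus compute formulas $\theta_q$ such that $\theta_q$ holds at $b$ iff Eve wins from $(b,q)$. Define

$$\theta:=\bigvee_{t\text{ contains }A}\theta_{q_t}.$$

Clause 1 of Theorem 8 follows from (2), and Clause 2 follows from Lemma 16.

## 4. Finite Amalgamation

It remains to prove Clause 3. Let $B$ satisfy its hypotheses, and let $\theta$ hold at $b_0$ in a finite structure $\mathfrak B$. Fix a positional winning strategy for Eve from $(b_0,q_{t_0})$, where $t_0$ contains $A$. We construct a finite model of $A$ from which $B$ can be transferred to $\mathfrak B$.

### 4.1 The Strategy Tree

We build a block structure $\mathfrak T$ whose elements, called *nodes*, carry positions of the game. The root carries $(b_0,q_{t_0})$. At each node $y$, carrying $(b,q)$ with $q=(s,t)$, we add two families of blocks.

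- **$A$-blocks.** For each diamond $\langle F\rangle(\bar C)$ of $t$, add a block with diagram $F$. Let $\beta$ and $g$ be Eve's answer to this diamond.
- **$B$-blocks.** For each box diagram $G$ of $B$ and each match $g$ of $G$ at $b$, add a block with diagram $G$. Let $\beta$ be Eve's answer to the challenge $(G|\mathsf{Neg}(A),g)$.

In both cases the block is annotated with $\beta$. Label $0$ is placed on $y$. Each other label $j$ is placed on a fresh *child* of $y$, which carries $(g(j),q\cdot(\beta,j))$.

The incidence graph of $\mathfrak T$ is a tree, and its branches follow plays consistent with Eve's strategy. Since $\mathfrak B$ is finite, there is a bound $\Delta$ on the number of children of a node.

Let $H$ be the graph over $\mathfrak T$ formed by the annotations of all blocks and the types of all nodes. A *$p$-walk* is a walk with all priorities at most $p$.

**Lemma 19.** *Suppose that a nonempty walk in $H$ has both ends over elements of one block and has largest priority $p$. Then the annotation of this block has an edge of priority $p$ from the start of the walk to its end. Consequently, $H$ is even.*

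**Lemma 20.** *For each odd $p$, the number of edges of priority $p$ on a $p$-walk in $H$ is bounded.*

Both lemmas are proved in the Appendix. The second is where upward threads are needed.

### 4.2 Folding the Tree

We fold $\mathfrak T$ by means of bounded signatures, following Bojańczyk [6]. For a vertex $v$ of $H$ and odd $p\le d$, let $\rho_p(v)$ be the largest number of edges of priority $p$ on a $p$-walk from $v$. Every edge $(v,r,v')$ satisfies

$$\rho_p(v)\ge\rho_p(v')\ \text{ if }r\le p,\qquad\rho_p(v)>\rho_p(v')\ \text{ if }r=p.\tag{3}$$

The *colour* of a node $y$ consists of its position and all the numbers $\rho_p(y,C)$. By Lemma 20, there are finitely many colours. The *kind* of a block consists of its diagram, its annotation, and the colours at its labels. There are finitely many kinds.

Form a bipartite multigraph on the colours and kinds that occur. For each kind and each of its labels, join the kind to the colour at that label. This multigraph is finite and connected.

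Every finite connected multigraph has finite connected covers of arbitrarily large girth (cf. [20]). Indeed, its fundamental group is free, hence residually finite. So some normal subgroup of finite index avoids the finitely many conjugacy classes represented by short nontrivial reduced closed paths.

Take such a cover with girth greater than both $2$ and $2k$. Read the vertices above colours as elements and those above kinds as blocks. This gives a $k$-sparse block structure $\mathfrak C$ with the following properties.

- **(C1)** Every block of $\mathfrak C$ has the diagram, annotation, and colours of a block of $\mathfrak T$.
- **(C2)** Suppose that $c\in\mathfrak C$ has the colour of $y\in\mathfrak T$. Then each block with $y$ at label $0$ has a copy of the same kind with $c$ at label $0$.

Let $c_0$ be an element with the colour of the root. Let $h(c)\in\mathfrak B$ be the element recorded in the colour of $c$, so that $h(c_0)=b_0$.

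**Lemma 21.** *$A$ holds at $c_0$ in $\mathfrak C$.*

*Proof.* Consider the graph over $\mathfrak C$ formed by the annotations of its blocks and the types of its elements. It contains $(c_0,A)$. We show that it is a certificate for the block semantics.

The colours assign numbers $\rho_p$ to its vertices, and by (C1) these satisfy (3). A closed walk whose largest priority $p$ is odd would strictly decrease $\rho_p$. Hence the graph is even.

Vertices other than diamonds and boxes are justified within their types. Diamond vertices are justified by the copies of $A$-blocks provided by (C2).

Consider a box vertex and a block match of its diagram. This diagram uses only symbols from $\mathsf{Neg}(A)$. On these symbols, each block has the same atoms as the diagram underlying its annotation. Condition 2 of Definition 12 therefore supplies the required edge.

By Proposition 11, $A$ holds at $c_0$ in the block semantics. Since $A$ is $k$-local, it also holds there in the ordinary semantics. ∎

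**Lemma 22.** *If $B$ holds at $c$ in $\mathfrak C$, then $B$ holds at $h(c)$ in $\mathfrak B$.*

*Proof.* On each block, $h$ agrees with the match $g$ used to create it. Hence $h$ preserves all facts of $B$-blocks, and all facts of $A$-blocks with symbols in $\Sigma$. The facts of $A$-blocks use only symbols from $\mathsf{Pos}(A)$, and $\mathsf{Pos}(A)\cap\mathsf{Pos}(B)\subseteq\Sigma$. So $h$ preserves every fact whose symbol is in $\mathsf{Pos}(B)$.

We prove by induction on the subformulas $D$ of $B$ that, if $h$ maps the value of each set variable in $\mathfrak C$ into its value in $\mathfrak B$, then it does the same for $D$. The propositional cases are immediate.

For a diamond, compose the witnessing match with $h$.

Suppose that $[G](\bar D)$ holds at $c$, and let $g$ be a match of $G$ at $h(c)$. By (C2), a copy of a $B$-block provides a match $g'$ of $G$ at $c$ with $h\circ g'=g$. Some $D_j$ holds at $g'(j)$, and hence at $g(j)$.

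For $\mu$ and $\nu$, the induction hypothesis gives the inclusion for each finite approximant. The approximants stabilize in both structures, since these are finite. ∎

*Proof of Theorem 8.* Clauses 1 and 2 were proved in Sect. 3. For Clause 3, the structure $\mathfrak C$ is finite and satisfies $A$ at $c_0$ by Lemma 21. Since $A\vDash_f B$, it satisfies $B$ at $c_0$. By Lemma 22, $B$ holds at $b_0$ in $\mathfrak B$. ∎

## 5. The Two-Way μ-Calculus

Call a diagram *modal* if it is $\{p(0)\}$ on one label, or $\{a(0,1)\}$ or $\{a(1,0)\}$ on two labels. The formulas using only modal diagrams are a notational variant of the two-way μ-calculus. For instance, $\neg p$ is $[p(0)](\bot)$ and $\langle a^-\rangle C$ is $\langle a(1,0)\rangle(\top,C)$. Both $a$ and $a^-$ count as occurrences of the symbol $a$.

Corollary 9 does not yet give an interpolant inside this logic, because deleting the atom of a modal diagram can produce $\varnothing_2$, which acts as a global modality.

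**Theorem 23.** *The two-way μ-calculus has the finite uniform LIP, with computable interpolants.*

*Proof.* Let $A$, $\Sigma^+$, and $\Sigma^-$ be given. Every match of a modal diagram in a block structure is a block match, so $A$ is $2$-local. Put $\Sigma:=\Sigma^+$. Let $\mathcal D_0$ consist of the modal diagrams over $\Sigma^-$, and put $\mathcal D:=\mathcal D_0\cup\{\varnothing_1,\varnothing_2\}$. Every two-way $B$ in Clause 3 of Definition 5 satisfies the hypotheses of Clause 3 of Theorem 8.

*Removing atomless boxes.* Eve wins from the same positions $(b,q_t)$ in the games for $\mathcal D$ and for $\mathcal D_0$. To see this, let her answer an atomless challenge by keeping the current type at label $0$ and putting no vertices over label $1$, if there is one. This is an annotation, since no diagram of $A$ has a match in an atomless diagram. Either Adam is stuck, or the next type is empty. In the latter case Eve answers with empty annotations forever, and no infinite thread arises. We may therefore use the game for $\mathcal D_0$, and the formula $\theta$ that it defines.

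*Removing atomless diamonds.* Call $q\in Q$ *viable* if Eve wins from some position $(u,q)$ in some finite structure. This is decidable, because finite satisfiability of $\theta_q$ is decidable [9].

In (2), replace $\langle\varnothing_1\rangle(\top)$ by $\top$. Replace $\langle\varnothing_2\rangle(\top,X_q)$ by $\top$ if $q$ is viable, and by $\bot$ otherwise. The construction of Sect. 3.3 now yields a two-way formula $\theta'$ with the required polarities. It describes the modified game in which an answer using $\varnothing_2$ ends the play, with Eve winning iff the next member of $Q$ is viable.

A winning strategy in the original game on a finite structure reaches only viable members of $Q$. Hence $\theta\vDash_f\theta'$, and so $A\vDash_f\theta'$.

Conversely, let $\theta'$ hold at $b$ in a finite $\mathfrak B$. Let $\mathfrak B'$ be the disjoint union of $\mathfrak B$ and one finite witness for each viable $q$. Eve wins the original game from $b$ in $\mathfrak B'$. She follows her strategy for the modified game until it uses $\varnothing_2$. She then jumps to the appropriate witness and follows the winning strategy there. Adam's challenges never leave the current summand, since they use modal diagrams.

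Thus $\theta$ holds at $b$ in $\mathfrak B'$, and so does every $B$ as in Clause 3. Two-way formulas are invariant under disjoint unions, so $B$ holds at $b$ in $\mathfrak B$. ∎

## 6. Definability over Finite Structures

**Corollary 24** (Beth definability). *Let $A$ be a $\mathsf{UNFP}$ sentence, $P$ a unary symbol, and $\Sigma$ a set of symbols not containing $P$. Suppose that any two finite models of $A$ with the same $\Sigma$-reduct agree on $P$. Then some $\mathsf{UNFP}$ formula over $\Sigma$ defines $P$ in all finite models of $A$.*

*Proof.* Obtain $A'$ and $P'$ by renaming all symbols outside $\Sigma$. Then $A\wedge P(x)\vDash_f\neg A'\vee P'(x)$, and any interpolant is the required definition. ∎

The next statement is false for first-order logic over finite structures [1].

**Corollary 25** (Positivity). *If a $\mathsf{UNFP}$ formula $A$ is monotone in a symbol $R$ over finite structures, then it is equivalent over finite structures to a $\mathsf{UNFP}$ formula in which $R$ occurs only positively.*

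*Proof.* Let $R'$ be fresh. Obtain $A'$ by replacing $R$ with $R'$ in box diagrams, and by adding $R'(\bar\imath)$ next to each $R(\bar\imath)$ in diamond diagrams. Then $A'$ implies $A$ with $R$ interpreted as $R\cap R'$. By monotonicity, $A'\vDash_f A$.

A Lyndon interpolant $C$ for this entailment omits $R'$ and contains $R$ only positively. Interpreting $R'$ as $R$ makes $A'$ equivalent to $A$. Hence $A\vDash_f C\vDash_f A$. ∎

## 7. Related Work

Multicomponent interpolants were introduced for nested sequents by Fitting and Kuznets [13] and adapted to labelled sequents in [19]. Van der Giessen, Jalali, and Kuznets [14] survey the method and its extension to uniform interpolation.

The closest result to ours is due to Benedikt, ten Cate, and Vanden Boom [5]. Over arbitrary structures, they prove the CIP for $\mathsf{UNFP}$ through uniform interpolation for its bounded-variable fragments. They also show that the CIP fails for guarded negation fixpoint logic. This work is extended in [4]. Kloibhofer and Venema [18] prove the CIP for the two-way μ-calculus by a cyclic proof system, again over arbitrary models. The recent interpolation theorems for propositional dynamic logic [7] and its converse extension [17] concern logics with the finite model property. Interpolation and definability need not survive the restriction to finite models even for decidable modal logics: ten Cate, Franconi, and Seylan [8] exhibit such a failure for Beth definability in the presence of inverse and functional roles.

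Several of our tools are borrowed. Obtaining uniform interpolants from automata goes back to D'Agostino and Hollenberg [10], building on Janin and Walukiewicz [16]. Loop summaries are Vardi's [21]. Bojańczyk [6] characterized finite satisfiability by bounded signatures, and related their boundedness to a condition on branches. Ten Cate and Segoufin [9] combined his result with acyclic covers to decide finite satisfiability of $\mathsf{UNFP}$. Our contribution is to turn these satisfiability techniques into a game played on an arbitrary finite structure, whose winning region is definable in the shared vocabulary with the shared polarities.

## 8. Conclusion and Future Work

We have shown that $\mathsf{UNFP}$ and the two-way μ-calculus have Craig and Lyndon interpolation over finite structures, despite lacking the finite model property. Multiformulas describe one round of the interpolation game, and label elimination turns them into formulas. Excluding bad threads in both directions ensures that Eve's strategy can be folded into a finite model.

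We have treated sentences and formulas with one free variable, and have not attempted to optimize the size of interpolants. Tight size bounds remain to be found. It would also be interesting to know whether a complete cyclic labelled calculus for finite entailment can be based on our thread condition, so that interpolants could be read off derivations.

## References

1. M. Ajtai and Y. Gurevich. Monotone versus positive. *J. ACM* 34(4), 1987.
2. A. Arnold and D. Niwiński. *Rudiments of μ-Calculus*. North-Holland, 2001.
3. V. Bárány, M. Benedikt, and B. ten Cate. Some model theory of guarded negation. *J. Symb. Log.* 83(4), 2018.
4. M. Benedikt, P. Bourhis, and M. Vanden Boom. Definability and interpolation within decidable fixpoint logics. *Log. Methods Comput. Sci.* 15(3), 2019.
5. M. Benedikt, B. ten Cate, and M. Vanden Boom. Interpolation with decidable fixpoint logics. *LICS*, 2015.
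6. M. Bojańczyk. Two-way alternating automata and finite models. *ICALP*, 2002.
7. M. Borzechowski, M. Gattinger, H. H. Hansen, R. Ramanayake, F. Trucco Dalmas, and Y. Venema. Propositional Dynamic Logic has Craig interpolation: a tableau-based proof. *Log. Methods Comput. Sci.* 22(4), 2026.
8. B. ten Cate, E. Franconi, and İ. Seylan. Beth definability in expressive description logics. *J. Artif. Intell. Res.* 48, 2013.
9. B. ten Cate and L. Segoufin. Unary negation. *Log. Methods Comput. Sci.* 9(3), 2013.
10. G. D'Agostino and M. Hollenberg. Logical questions concerning the μ-calculus: interpolation, Lyndon and Łoś–Tarski. *J. Symb. Log.* 65(1), 2000.
11. H.-D. Ebbinghaus and J. Flum. *Finite Model Theory*. Springer, 2nd edition, 1999.
12. E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.
13. M. Fitting and R. Kuznets. Modal interpolation via nested sequents. *Ann. Pure Appl. Logic* 166(3), 2015.
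14. I. van der Giessen, R. Jalali, and R. Kuznets. Interpolation in proof theory. arXiv:2602.16318, 2026.
15. E. Grädel, W. Thomas, and T. Wilke, editors. *Automata, Logics, and Infinite Games*. LNCS 2500, Springer, 2002.
16. D. Janin and I. Walukiewicz. Automata for the modal μ-calculus and related results. *MFCS*, 1995.
17. J. Kloibhofer, V. Trucco Dalmas, and Y. Venema. Interpolation for Converse PDL. *TABLEAUX*, 2025.
18. J. Kloibhofer and Y. Venema. Interpolation for the two-way modal μ-calculus. *LICS*, 2025.
19. R. Kuznets. Proving Craig and Lyndon interpolation using labelled sequent calculi. arXiv preprint, January 2016.
20. M. Otto. Modal and guarded characterisation theorems over finite transition systems. *Ann. Pure Appl. Logic* 130, 2004.
21. M. Y. Vardi. Reasoning about the past with two-way automata. *ICALP*, 1998.

## A. Appendix

We prove the two lemmas about walks in $\mathfrak T$. If $\mathfrak T$ has no blocks, then $H$ is a single type. It is finite and even, so both lemmas are immediate. Otherwise every node lies in a block, and every edge of $H$ belongs to the annotation of some block.

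***Proof of Lemma 19.*** We use induction on the length of the walk. Let $K$ be the block containing the elements under its two ends.

Suppose that the walk is a single edge. If this edge belongs to a block other than $K$, then both its ends lie over the same node, since two blocks share at most one node. The edge then belongs to the type of that node, and hence to the annotation of $K$.

If an intermediate vertex lies over an element of $K$, split the walk there. Apply the induction hypothesis to both parts, and use that the annotation is closed.

Otherwise the walk leaves $K$ at a node $y$ through another block $K'$. Since the incidence graph is a tree, it returns to $y$ through $K'$. Its middle part, if nonempty, is a shorter walk with both ends over $K'$. By the induction hypothesis and closure, the whole walk gives an edge of priority $p$ in the annotation of $K'$. This edge lies over $y$, so it belongs to the type of $y$, and hence to the annotation of $K$.

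In particular, every closed walk gives a loop with the same largest priority in some annotation. Annotations are even, so $H$ is even. ∎

***Proof of Lemma 20.*** Suppose that there is no bound for $p$. We first find finite threads with no priority above $p$ and arbitrarily many steps of priority $p$. We then pump one of them.

*Choosing a branch.* On a $p$-walk, edges of priority $p$ have distinct source vertices, because $H$ is even. At most $|S|$ vertices lie over a node. So we can choose a finite $p$-walk for which the set $Z$ of nodes under these sources is as large as we wish.

Let $T(y)$ consist of $y$ and its descendants. Start at the root $y_0$. Let $y_{i+1}$ be a child of $y_i$ whose subtree contains the most nodes of $Z$. Stop at $y_r$ when no child's subtree meets $Z$. Define disjoint *regions* by

$$R_i:=T(y_i)\setminus T(y_{i+1})\quad(i<r),\qquad R_r:=T(y_r).$$

Put $z_i:=|Z\cap T(y_i)|$. Then $z_r=1$, and $z_i=z_{i+1}$ if $R_i$ misses $Z$. In all cases, $z_i\le1+\Delta z_{i+1}\le(\Delta+1)z_{i+1}$. Hence at least $\log_{\Delta+1}|Z|$ regions meet $Z$.

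For each such region, choose a time at which the walk takes an edge of priority $p$ from a vertex over it. By the Erdős–Szekeres theorem, we can extract times $\tau_1<\dots<\tau_n$ whose regions have strictly increasing or strictly decreasing indices $i_1,\dots,i_n$. Here $n$ tends to infinity with $|Z|$.

*Extracting a thread.* A walk can enter or leave $T(y)$ only through a vertex over $y$. For $1<l<n$, one of $R_{i_{l-1}}$ and $R_{i_{l+1}}$ is inside $T(y_{i_l})$, and the other is disjoint from it. So the walk is over $y_{i_l}$ at some time $s_l$ with $\tau_{l-1}\le s_l\le\tau_{l+1}$.

For $l=2,6,10,\dots$ with $l+4<n$, consider the part of the walk from $s_l$ to $s_{l+4}$. It includes the edge of priority $p$ taken at $\tau_{l+2}$. It runs from $y_{i_l}$ to $y_{i_{l+4}}$, so it visits all intermediate nodes of the branch in order. Cut it into pieces, each running from one node of the branch to the next in that direction.

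By Lemma 19, each piece gives an edge in the annotation of the block containing these two nodes. Together, the edges from all these parts form a downward or upward thread along the branch. The thread has no priority above $p$, and each part contributes at least one step of priority $p$.

*Pumping.* Choose $n$ so large that the thread has more than $|\mathfrak B|\cdot|Q|\cdot|S|$ steps of priority $p$. Then there are indices $i<i'$ such that $y_i$ and $y_{i'}$ carry the same position, the thread has $C_i=C_{i'}$, and a step of priority $p$ lies between them.

Eve's strategy is positional, so Adam can play down to $y_i$ and then repeat the rounds from $y_i$ to $y_{i'}$ forever. The corresponding segment of the thread repeats as well, and forms a bad thread in this play. This contradicts the choice of a winning strategy. ∎
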